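# Order of the Phase Transition in the Optimal Transport Network, With and Without Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the transition from trees to loops in the network of least dissipation with a fixed sum of $\gamma$-th powers of the conductances. Bohn and Magnasco observed numerically a kink in the dissipation at $\gamma=1$. We prove that on any graph the slope is given by an entropy, and that the kink is present exactly when the optimum at $\gamma=1$ is degenerate. On their lattice, of side $L$, the transition is of first order: the logarithmic slope jumps by $\ln L+O(1)$, and the weight of the loops jumps by an amount bounded below in $L$. Arbitrarily weak disorder makes the transition continuous. An exact sum rule shows that the weight of the loops is then of order $\gamma-1$, uniformly in $L$, and the dissipation of a large network acquires the singularity $(\gamma-1)\ln[1/(\gamma-1)]$.

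---

Why rivers branch while leaves and city grids also close loops is an old question, and models of optimal transport give it a sharp form. Banavar *et al.* [1] proved that the answer depends on the convexity of the cost. Bohn and Magnasco [2] mapped their model onto an electrical network with a constrained sum of $\gamma$-th powers of the conductances (see also Durand [3]). Simulating a regular lattice, they found a discontinuous slope of the dissipation at $\gamma=1$ and suggested a second order transition. Each phase is now rather well understood. For trees, the order of magnitude of the least cost is known [4,5]. For $\gamma>1$, Simini *et al.* [6] obtained the distribution of currents, and found numerically that its tail is insensitive to random weights. Fluctuating loads produce loops [7,8], which can appear discontinuously [9]. In the continuum, a logarithmic correction is known on the concave side of the transition [10]. To our knowledge, however, the kink of [2] has not been proved or computed, and the effect of disorder on it has not been studied. Below we do both. The transition turns out to be of first order on the regular lattice and to be rounded by quenched disorder, as happens in planar spin systems [11].

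Consider a connected graph with $M$ links $e$ and given current sources at the nodes, adding up to zero. We assume that no nonempty proper subset of the nodes has zero net supply, as when one source feeds all other nodes. The support of every admissible flow is then connected. We minimize $J=\sum_e I_e^2/(d_e\kappa_e)$ over the currents, subject to Kirchhoff's current law, and over the conductances, subject to $\sum_e\kappa_e^\gamma=1$. Put

$$\ell_e=d_e^{-1/2},\qquad x_e=\ell_e|I_e|,\qquad \Gamma=\frac{2\gamma}{1+\gamma},\qquad \varepsilon=\Gamma-1=\frac{\gamma-1}{\gamma+1},$$

and call $\ell_e$ the length of $e$. By [2], for given currents the best share of the resources is $p_e=\kappa_e^\gamma=x_e^\Gamma/\sum_f x_f^\Gamma$, and then $J=(\sum_e x_e^\Gamma)^{2/\Gamma}$. If $J_{homo}$ is the dissipation with equal conductances, the quantity studied in [2] has the logarithm

$$\Psi(\gamma)=\ln\frac{J_{min}}{J_{homo}}=2\ln\frac{m(\Gamma)}{m(2)},\qquad m(\Gamma)=\min_I\Big(\frac1M\sum_e x_e^\Gamma\Big)^{1/\Gamma}. \tag{1}$$

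We use two order parameters,

$$\sigma=\sum_e p_e\ln(Mp_e),\qquad \Lambda=\sum_e p_e\Lambda_e,\qquad \Lambda_e=1-\frac{R_e^{\rm eff}}{R_e}.$$

Here $R_e=(d_e\kappa_e)^{-1}$, and $R_e^{\rm eff}$ is the effective resistance between the ends of $e$. The first is a relative entropy: $e^{-\sigma}$ is the effective fraction of links in use. The second is the weight of the loops, since $\Lambda_e$ is the fraction of a test current between the ends of $e$ that bypasses $e$. For $\gamma<1$ the optimum is a tree [1], so $\Lambda=0$.

**(A)** *For $\gamma>1$, $\Psi'(\gamma)=\sigma/\gamma^2$. If $\mathcal P$ is the set of optimal flows at $\gamma=1$, then*

$$\Psi'(1^+)=\min_{\mathcal P}\sigma,\qquad \Psi'(1^-)=\max_{\mathcal P}\sigma. \tag{2}$$

*The slope and $\Lambda$ both jump at $\gamma=1$ if $\mathcal P$ contains more than one flow, and neither jumps otherwise.*

Optimal flows have no directed loop, so we may restrict $I$ to a compact set. There the function $f=\Gamma^{-1}\ln(M^{-1}\sum x_e^\Gamma)$ and its derivative $\partial_\Gamma f=\sigma/\Gamma^2$ are continuous. By Danskin's theorem [12], the right and left derivatives of $\min_I f$ are the least and greatest values of $\partial_\Gamma f$ over the minimizers. The minimizer is unique for $\gamma>1$, and $d\Gamma/d\gamma=\Gamma^2/2\gamma^2$. This gives the slopes.

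The set $\mathcal P$ is convex. No two of its flows cross a link in opposite directions, since their mean would be cheaper. Hence $p$ is an injective affine function on $\mathcal P$, and $\sigma$ is strictly convex there. So the two values in (2) differ unless $\mathcal P$ is a point.

Let $I^+$ minimize $\sigma$ on $\mathcal P$. The optimum at $\Gamma>1$ has a value of $f(\Gamma,\cdot)-f(1,\cdot)$ no larger than that of $I^+$. Dividing by $\varepsilon$ shows that it tends to $I^+$ as $\gamma\downarrow1$, a selection rule known in approximation theory [13]. Since $y\ln y$ has slope $-\infty$ at zero, $I^+$ uses every link used by any flow of $\mathcal P$. Its support therefore contains a loop if $\mathcal P$ is not a point. Conversely, a loop in the support allows a circulation at no cost. Effective resistances are continuous while the support stays connected, so $\Lambda(1^+)$ is the value of $\Lambda$ at $I^+$. This proves (A).

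We now take the example of [2]: a triangular lattice with a hexagonal border of side $L$, a source at one corner, and a unit sink at each of the other $N$ nodes. Both $M$ and $N$ are of order $L^2$. We put the source at the origin, write $|v|$ for the number of steps in a lattice vector, and $|e|$ for the number of steps from the source to $e$. The letters $c,C$ denote positive constants independent of $L$ and $\gamma$.

Let $u(v)$ be the length of a shortest path from the source to $v$, and let $W=\sum_v u(v)$. A link crossed from $v$ to $w$ has the slack $s_e=\ell_e-u(w)+u(v)\ge0$. With the links oriented along the currents, summation by parts gives, for any flow,

$$\sum_e x_e-W=\sum_e|I_e|s_e. \tag{3}$$

Thus $m(1)=W/M$, and $\mathcal P$ consists of the flows along shortest paths.

**(B)** *For equal weights $d_e\equiv1$,*

$$0\le\Psi(\gamma)-\Psi(1)\le C(\gamma-1)\qquad(1\le\gamma\le2), \tag{4}$$

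$$\big|\Psi(1)-\Psi(\gamma)-(\gamma^{-1}-1)\ln L\big|\le C(1-\gamma)\qquad(\tfrac12\le\gamma\le1). \tag{5}$$

*Hence the slope jumps by $\ln L+O(1)$. Moreover $\sigma(1^+)\le C$ and $\Lambda(1^+)\ge c$.*

Here $W$ is of order $L^3$. The diagonal through the source cuts the hexagon into two halves. In lattice coordinates each is $\{(i,j):0\le i\le L,\ j\ge0,\ i+j\le2L\}$, and shortest paths raise $i$ or $j$ by one at each step.

Let $I^0\in\mathcal P$ send the current of each sink along a uniformly chosen shortest path. If the sink is uniform on a complete row $i+j=n$, each path to $(i,j)$ has probability $i!j!/(n+1)!$, which is the law of Pólya's urn. The path then visits an earlier node $(i,j)$ with probability $1/(i+j+1)$, and leaves it by its two outgoing links with odds $(i+1):(j+1)$. By completing the rows, or by keeping only those with $3L/4\le n\le L$, we get

$$I^0_e\le\frac{CL^2}{1+|e|}\ \text{ everywhere},\qquad I^0_e\ge cL\ \text{ for }\ \frac L8\le i,j\le\frac L4. \tag{6}$$

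The second bound concerns the outgoing links and large $L$.

The first bound gives $\sum I_e^0(I_e^0/L)^{1/2}\le CL^3$. As $y^\varepsilon-1\le6\varepsilon y^{1/2}$ for $0\le\varepsilon\le1/3$, we obtain $\sum(I_e^0)^\Gamma\le L^\varepsilon W(1+C\varepsilon)$. This is the upper bound in (4). The lower bound holds because $m$ is nondecreasing.

For (5), put $\eta=1-\Gamma\le1/3$. Optimal currents are at most $N$, so $\sum|I_e|^\Gamma\ge N^{-\eta}W$. For the converse we use a dyadic hierarchy, as in [4,5]. Round the coordinates of each sink down to multiples of $2^k$, for $k=0,1,\dots$, and join successive roundings by fixed shortest paths. At level $k$ there are at most $CL^2/4^k$ such paths, and $2^k\le 2L$. Each has at most $2^{k+1}$ links and carries a current $y\le4^k$. Their superposition lies in $\mathcal P$. Since $y^\Gamma$ is subadditive and $y^\Gamma\le N^{-\eta}(y+15\eta\,y^{3/5}N^{2/5})$, its cost is at most

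$$N^{-\eta}\Big(W+C\eta L^{14/5}\sum_{2^k\le2L}2^{k/5}\Big)\le N^{-\eta}W(1+C\eta).$$

So $\ln[m(\Gamma)/m(1)]=-(\eta/\Gamma)\ln L+O(\eta)$, which is (5). The claims on the slope and on $\sigma(1^+)$ follow from (2), (4) and (5).

It remains to bound $\Lambda(1^+)$. The flow $I^+$ minimizes $\sum I_e\ln I_e$ on $\mathcal P$. Differentiating toward $I^0$ gives

$$\sum I_e^0\ln(I_e^+/L)\ge\sum I_e^+\ln(I_e^+/L)\ge-CL^3 .$$

On the left, the positive terms total at most $\sum[I_e^0\ln_+(I_e^0/L)+I_e^+]\le CL^3$. The negative terms therefore total at least $-CL^3$. By (6), at most $CL^2/\ln(1/\delta)$ outgoing links of the central region have $I_e^+<\delta L$. For a small fixed $\delta$, at least $cL^2$ elementary rhombi thus carry currents above $\delta L$ on all four sides. At $\gamma=1$ we have $\kappa\propto I^+$. The bypass through the other three sides then gives $I_e^+\Lambda_e\ge\delta L/4$ for each side, whence $\Lambda(1^+)\ge c$. The finitely many small $L$ are covered by (A).

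This first order behavior comes from the degeneracy of the shortest paths, which disorder removes. From now on the lengths are independent, with density proportional to $\ell^{a-1}e^{-\ell}$, where $a\ge1$. Their relative spread $a^{-1/2}$ may be as small as we please, and constants may depend on $a$. The extreme points of $\mathcal P$ are flows on trees, and two of them almost surely do not tie. By (A), $\Psi$ is then differentiable at $\gamma=1$. To control large networks we need uniform estimates. Write

$$\langle f\rangle=\mathbb E\sum_e x_e^\Gamma f_e\Big/\,\mathbb E\sum_e x_e^\Gamma$$

for the average over links and disorder, weighted by the cost.

**(C)** *On every graph, and for every $\gamma>1$,*

$$\langle\Lambda\rangle=\frac{\varepsilon}{\Gamma^2}\big(a+\Gamma-\langle\ell\rangle\big)\le(a+1)\varepsilon. \tag{7}$$

*On the hexagon, $\langle\Lambda\rangle\ge c\varepsilon$ for $0<\varepsilon<c$, uniformly in $L$.*

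At the optimum, $r_eI_e$ is a potential difference, where $r_e=\ell_e^\Gamma|I_e|^{\Gamma-2}\propto R_e$. The current is a $C^1$ function of this difference because $1/\varepsilon>1$. The Jacobian of the current law is a Laplacian with connected support. By the implicit function theorem, the optimum is thus $C^1$ in $\theta_e=\ln\ell_e$. Links without current have no first order variation and may be omitted.

Put $z_e=\sqrt{r_e}I_e$, so that $z_e^2=x_e^\Gamma$, and $q=\Gamma/\varepsilon$. Let $\Pi$ be the orthogonal projection onto the vectors $\sqrt r\,j$ with $j$ a circulation. Its diagonal is $\Pi_{ee}=\Lambda_e$, by Thomson's principle. Under a variation $\delta\theta$, the change $\delta I$ is a circulation, while $r(\varepsilon\,\delta I+\Gamma I\,\delta\theta)$ is a gradient. Therefore $\sqrt r\,\delta I=-q\,\Pi(z\,\delta\theta)$, and

$$\frac{\partial z_e^2}{\partial\theta_f}=\Gamma\big(z_e^2\delta_{ef}-q\,z_e\Pi_{ef}z_f\big),\qquad \frac{\partial\ln|I_e|}{\partial\theta_e}=-q\Lambda_e. \tag{8}$$

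We now integrate by parts over the disorder, as is customary for spin glasses:

$$\mathbb E\,\frac{\partial z_e^2}{\partial\theta_f}=\mathbb E\,(\ell_f-a)z_e^2 .$$

There are no boundary terms, since $z_e^2$ and its derivatives are polynomially bounded in $\ell$. Taking $f=e$ and summing gives (7).

For the lower bound, complete each link $e$ to a triangle with links $e',e''$. Each link is used in this way at most four times. Take $f=e'$ or $e''$ in the last identity, and use $2|z_e\Pi_{ef}z_f|\le z_e^2\Lambda_e+z_f^2\Lambda_f$. With (7) this gives $\langle\ell_{e'}+\ell_{e''}\rangle\le2a+5(a+2)$. The event $F=\{\ell_{e'}+\ell_{e''}\le A\}$, with $A=14a+20$, thus has weight at least $1/2$.

Given $e$ and the other lengths, the weighted law of $\ell_e$ has density proportional to $\ell^{a+\Gamma-1}e^{-\ell}|I_e|^\Gamma$. By (8) the last factor is nonincreasing. So we can couple $\ell_e\le G$, where $G$ is a gamma variable of mean $a+\Gamma$, independent of $F$. Then

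$$a+\Gamma-\langle\ell\rangle\ge\tfrac12\,\mathbb E(G-4A)_+-\big\langle(\ell-4A)_+\mathbf 1_F\big\rangle. \tag{9}$$

The potential drop on $e$ has magnitude $\ell_e|z_e|^{2/q}$. On $F\cap\{\ell_e>4A\}$, the voltage law on the triangle therefore gives $\ell_ez_e^2\le4^{1-q}A\,(z_{e'}^2+z_{e''}^2)$. The last term of (9) is at most $4^{2-q}A$, which vanishes as $\varepsilon\to0$. The first term stays above a positive constant. This proves (C).

The loops thus set in continuously, with exponent exactly one. The dissipation of a large network nevertheless remains singular, and (4) is replaced by the following law.

**(D)** *On the disordered hexagon, let $0<\varepsilon<c$ and $L\ge\varepsilon^{-50}$. With probability at least $1-C\varepsilon^c$,*

$$c\,\varepsilon\ln\frac1\varepsilon\le\Psi(\gamma)-\Psi(1)\le C\varepsilon\ln\frac1\varepsilon,\qquad \sigma\ge c\ln\frac1\varepsilon. \tag{10}$$

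So the slope on the loop side diverges at the transition, and the fraction of links in use vanishes at least as fast as a power of $\gamma-1$.

The proof uses first passage percolation on the infinite triangular lattice. Let $T(v,w)$ be the length of the geodesic from $v$ to $w$, which is almost surely unique. Its mean $h(w-v)$ is subadditive. The density of $\ell$ is at most one, so a union bound gives

$$\mathbb P\big(\text{some path of $j$ links from $v$ has length}<j/100\big)\le\frac{6^j(j/100)^j}{j!}\le e^{-j}. \tag{11}$$

Paths are always self-avoiding. In particular, $W\ge cL^3$ with probability at least $1-Ce^{-L}$.

We also use three published results. The first two require independent lengths with an exponential moment and $h(v)\ge c|v|$, which hold here. Talagrand's inequality [14], in the form stated in [15], is

$$\mathbb P\big(|T(v,w)-h(w-v)|\ge s\big)\le C\exp\big(-c\min\{s^2/|w-v|,\,s\}\big). \tag{12}$$

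Tessera [15] proved, for any Cayley graph of $\mathbb Z^d$, that $h$ is within $C(|v|\ln|v|)^{1/2}$ of a norm $\mu$ for large $|v|$. With subadditivity this gives

$$\mu(v)\le h(v)\le\mu(v)+C|v|^{2/3}. \tag{13}$$

Third, for independent lengths, an increasing and a decreasing event are negatively correlated (Harris). Also, a decreasing event of probability $P$ occurs on $k$ disjoint sets of links with probability at most $P^k$ (van den Berg and Kesten, BK) [16].

We begin with the upper bound in (10), by building a flow that is nearly shortest but not too congested. Let $b=\lceil\varepsilon^{-6}\rceil$, so that $L\ge b^7$. Divide the straight segment from the source to each sink $v$ into $\lceil|v|/b\rceil$ equal steps, and round the division points to nodes of the hexagon. Realize a step by its geodesic if it starts more than $b^2$ steps from the border and the geodesic has at most $b^2$ links. Otherwise use a fixed path in the hexagon with the fewest links. Erase loops and send the current of $v$ along the result. Each route stays within $2b^2$ of its segment, so

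$$|I_e|\le Cb^2L^2/(1+|e|). \tag{14}$$

By (11)–(13), a step away from the border has mean length at most $\mu(v)/\lceil|v|/b\rceil+Cb^{2/3}$. There are at most $CL^3/b$ steps in all. At most $CL^2/(1+|w|)$ steps start at a given node $w$. Treating $|w|\le\sqrt L$ and $|w|>\sqrt L$ separately, we find at most $Cb^2L^{5/2}$ steps near the border, each of mean length at most $Cb$. Since $\mathbb EW\ge\sum_v\mu(v)$,

$$\mathbb E\Big(\sum x_e-W\Big)\le CL^3b^{-1/3}+Cb^3L^{5/2}\le C\varepsilon^2L^3.$$

By (14), the links with $|e|\le L/b^5$ or $\ell_e>b$ contribute on average at most

$$CL^{2+\Gamma}\big(b^{7\Gamma-10}+b^4e^{-b/2}\big)\le CL^{2+\Gamma}/b$$

to $\sum x_e^\Gamma$. All other links have $x_e\le Cb^8L$. By (3) and Markov's inequality, with probability at least $1-C\varepsilon$,

$$\sum x_e^\Gamma\le(Cb^8L)^\varepsilon(W+\varepsilon L^3)+\varepsilon L^{2+\Gamma}.$$

As $W\ge cL^3$, it follows that $m(\Gamma)\le m(1)[1+C\varepsilon\ln(1/\varepsilon)]$, as required. The mean of the $x_e$ does not exceed their $\Gamma$-mean, so the *optimal* flow satisfies

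$$\sum x_e-W\le C\varepsilon\ln(1/\varepsilon)\,W. \tag{15}$$

For the lower bound we show that any flow obeying (15) is confined to a sparse set of channels. The geometric input is the following.

**(E)** *Let $n=r^4$, with $r$ a large integer. Outside an event whose probability decays faster than any power of $n$, fewer than $\lceil n^{39/40}\rceil$ node-disjoint geodesics of $n$ links can start in a given box of side $n$.*

This is a variant of the "highways and byways" bound of Dembin, Elboim and Peled [17], which concerns geodesics leaving one point of the square lattice. We need the local form (E) and prove it below. The ideas of conditioning on a geodesic, perturbing a tube around it, and comparing with the mean passage time are theirs.

Let $n$ be the largest fourth power below $\varepsilon^{-1/10}$, and consider the tree of shortest paths from the source. Call a node *deep* if it has a descendant $n$ generations below. Let every node that is not a leaf select a child of greatest height. This splits the tree into descending paths, and each deep node lies on one with at least $n$ links. The number of deep nodes is therefore at most $2(n+1)$ times the size of some family of node-disjoint descending paths of $n$ links.

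Such a path, if it starts more than $n^2$ steps from the border, is a geodesic of the infinite lattice. Indeed, outside an event as rare as in (E), its length is at most $n\ln^2n$, while by (11) leaving the hexagon costs at least $n^2/100$. Tiling the hexagon by boxes, we find that the mean number of deep nodes is at most $CL^2n^{-1/40}+CLn^2$.

Call a link *ambiguous* if $0<s_e\le n^{-3}$ in one of its two directions. For a link outside the tree, $u$ is unchanged by deleting it. Its length must then fall in an interval of size $n^{-3}$ determined by the other lengths. For a link of the tree, ambiguity means $2\ell_e\le n^{-3}$. So a given link is ambiguous with probability at most $2n^{-3}$.

Let $S$ consist of the tree links entering deep nodes, the links within $n+1$ steps of an ambiguous link, and the links longer than $\sqrt n$. Then $\mathbb E|S|\le CMn^{-1/40}$. Hence $|S|\le Mn^{-1/80}$ with probability at least $1-Cn^{-1/80}$.

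Take $e\notin S$. Unless its current runs down the tree, $|I_e|\le n^3|I_e|s_e$. If it does run down the tree, the subtree $D$ below $e$ has height less than $n$. The other links bounding $D$ are outside the tree and unambiguous. Conservation of current gives

$$|I_e|\le|D|+n^3\sum_f|I_f|s_f,$$

where $f$ ranges over the links carrying current out of $D$. A node lies in at most $n$ such subtrees. By (3) and (15),

$$\sum_{e\notin S}x_e\le n^{3/2}N+2n^{9/2}\Big(\sum x_e-W\Big)\le W/2 .$$

The distribution $\pi_e=x_e/\sum_f x_f$ thus gives mass at least $1/2$ to $S$. By convexity,

$$\sigma_1\equiv\sum\pi_e\ln(M\pi_e)\ge\tfrac12\ln(M/|S|)-\ln2\ge c\ln(1/\varepsilon).$$

Jensen's inequality now gives

$$m(\Gamma)^\Gamma\ge m(1)^\Gamma\sum\pi_e(M\pi_e)^\varepsilon\ge m(1)^\Gamma e^{\varepsilon\sigma_1}.$$

Also $\sigma\ge\sigma_1$, because the relative entropy of $p\propto\pi^\Gamma$ increases with $\Gamma$. This proves (D), granted (E).

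To prove (E), we show that densely packed geodesics would be longer than their mean, which (12) forbids. Put

$$B=\lceil\ln^2r\rceil,\qquad k=\lceil r^{1/8}\rceil,\qquad \beta=Br^{1/3}.$$

Call an event *negligible* if its probability decays faster than any power of $r$. By (11) and (12), outside a negligible event the following hold within $n^2$ steps of the box:

- every link is shorter than $B$;
- every path of $j\ge B$ links has length at least $j/100$;
- $|T(v,w)-h(w-v)|\le B|w-v|^{1/2}$.

A geodesic whose ends are $j$ steps apart then has at most $100Bj$ links.

Suppose there are $K=\lceil n^{39/40}\rceil$ disjoint geodesics as in (E), and put $Z=Kn/r$, which is of order $r^{6.9}$. Lay down a grid of lattice lines, forming rhombic cells of side $r$. Averaging over its position, we can arrange that at most $3Z$ nodes of the geodesics lie on it. Cut the geodesics at these nodes and discard the two end pieces of each.

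This leaves at most $3Z$ *blocks*, in $O(r^6)$ cells. Each joins two boundary nodes of one cell and has at most $200Br$ links. Together they have at least $Kn/2$ links. Give a block from $v$ to $w$ the excess $t=T(v,w)-h(w-v)\ge-2B\sqrt r$. Subadditivity of $h$ along each geodesic gives

$$\sum_{\rm blocks}t\le KB\sqrt n\le Z. \tag{16}$$

Divide the boundary of each cell into $O(r^{2/3})$ arcs of at most $r^{1/3}$ nodes. Blocks that join the same two arcs of a cell form a *class*. Their lengths differ by at most $2\beta$. Blocks do not cross, so the classes of a cell form an outerplanar graph, possibly with loops, on its arcs. There are thus $O(r^{20/3})$ classes in all. Call a class *rich* if it has at least $k$ members. The other classes contain $O(kr^{20/3})$ blocks, whose total excess is at least $-Zr^{0.4}$.

We first bound the excess in rich classes. Fix $v\ne w$ at most $2r$ steps apart. Put $X=T(v,w)-h$, with $h=h(w-v)$, and define $y$ by $\mathbb P(X>y)=B/k$. By (12), $\mathbb E(X-y)_+\le CB^2\sqrt r/k\le r^{0.4}/4$. Since $\mathbb EX=0$,

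$$y\ge-r^{0.4}/4,\qquad \mathbb E|X-y|\le y+r^{0.4}. \tag{17}$$

Call a path a *connector* if it starts within $r^{1/3}$ steps of $v$ and ends within $r^{1/3}$ steps of $w$. Up to a negligible event, a connector shorter than $h+y-2\beta$ forces $X<y$. Such a connector therefore exists with probability at most $1-B/2k$. By BK, $k$ of them with disjoint links exist with probability at most $e^{-B/2}$. We may sum this over the polynomially many pairs $v,w$. Outside a negligible event, every block of a rich class thus satisfies

$$t\ge y-4\beta\ge-r^{0.4}. \tag{18}$$

Next we improve this for blocks with close neighbors. Let the *tube* $U$ of a path $\omega$ be the set of links off $\omega$ within $2k$ steps of it. Call a block of a rich class *crowded* if $B$ other members of its class each have length at least $r/B^3$ inside its tube. We claim that, outside a negligible event, every crowded block has

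$$t\ge r^{0.42}. \tag{19}$$

If $y\ge2r^{0.42}$, this follows from (18). Otherwise (17) gives $\mathbb E|X-y|\le3r^{0.42}$. Fix a path $\omega$ from $v$ to $w$ with at most $200Br$ links, so that $|U|\le CBrk$. Multiply the lengths in $U$ by $e^{-\tau}$, with $\tau=(Brk)^{-1/2}$, and let $X'$ be the new value of $X$. The likelihood ratio of this change has second moment

$$\big[e^{2\tau}/(2e^\tau-1)\big]^{a|U|}\le e^{4a\tau^2|U|}\le C.$$

By the Cauchy–Schwarz and Markov inequalities,

$$\mathbb P(X'\le y-r^{0.43})\le C\,\mathbb P(X\le y-r^{0.43})^{1/2}\le Cr^{-0.005}. \tag{20}$$

Let $F_\omega$ be the decreasing event that some connector avoiding the links of $\omega$ has modified length at most $h+r^{0.42}+2\beta-2r^{0.43}$. Up to a negligible event, it implies the event in (20). Hence $\mathbb P(F_\omega)\le1/2$.

If $\omega$ is a crowded block violating (19), each of its $B$ neighbors is shortened by at least $\tau r/2B^3\ge2r^{0.43}$. Then $F_\omega$ occurs on $B$ disjoint sets of links. Given the lengths on $\omega$, the event that $\omega$ is the geodesic from $v$ to $w$ is increasing in the other lengths. By Harris and BK, the two events hold together with probability at most $2^{-B}\,\mathbb P(\omega\text{ is the geodesic})$. Summing over $\omega$, and then over $v,w$, proves (19).

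Finally we count the crowded blocks. Blocks whose ends are less than $r/B^2$ steps apart contain at most $300Kn/B$ links in all. So at least $Z/800B$ blocks are *long*, with ends at least $r/B^2$ steps apart. Consider a rich class containing a long block. Its members have length at least $r/200B^2>\beta$. No two of them lie on one geodesic, since that geodesic would leave an arc and return to it at a cost above $\beta$. They are thus disjoint crosscuts of the cell, in a natural order.

Split each such class into groups of $B+1$ consecutive members, dropping the remainder. The remainders and the classes that are not rich lose only $O(kr^{20/3})=o(Z/B)$ long blocks. The first and last members of a group bound a quadrilateral together with the two arcs. These quadrilaterals have disjoint interiors, because any block entering one must have both ends on its two arcs.

At least $r/4B^2$ lattice lines, parallel to a side of the cell, strictly separate the two arcs. Each of them contains a segment that crosses the quadrilateral from the first member to the last, and so meets every member of the group. Taken minimal, the segments of all groups have total extent $O(r^8)$. Hence only $O(B^2r^7/k)$ groups have more than half of their segments longer than $k$. These groups contain $O(B^3r^{6.875})=o(Z/B)$ blocks.

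In any other group, each member has at least $r/8B^2$ nodes within $k$ steps of each other member $\omega$. Cut it into pieces of between $B$ and $2B$ links. At least $r/24B^3$ pieces lie in the tube of $\omega$, and each has length at least $B/100$. Their total length exceeds $r/B^3$, so all members of the group are crowded. There are therefore at least $Z/1600B$ crowded blocks. With (18) and (19),

$$\sum_{\rm blocks}t\ge Z\Big(\frac{r^{0.42}}{1600B}-4r^{0.4}\Big),$$

which contradicts (16) for large $r$. This proves (E) and completes the proof of (D).

The upper bound in (7) holds on all graphs, whereas our proof of (10) uses planarity. We have not determined the amplitude of the singularity in (10), nor the exact power with which the fraction of links in use vanishes. The size required in (D) is surely far from optimal.

These results also bear on the discussion of leaf venation in [2], where steady optimization was said to give either a tree or a network without structure. With quenched disorder there is a third regime. Just above $\gamma=1$ the optimum has loops, and yet it concentrates its resources on a vanishing fraction of the links. By (7), however, these loops have a weight of order $\gamma-1$ only, on any graph. Near the transition, frozen irregularity can thus produce veins but not strong redundancy. The latter requires another cause, such as damage or fluctuating loads [7,8].

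---

[1] J. R. Banavar, F. Colaiori, A. Flammini, A. Maritan and A. Rinaldo, Phys. Rev. Lett. **84**, 4745 (2000).

[2] S. Bohn and M. O. Magnasco, Phys. Rev. Lett. **98**, 088702 (2007).

[3] M. Durand, Phys. Rev. Lett. **98**, 088701 (2007).

[4] A. Maritan, F. Colaiori, A. Flammini, M. Cieplak and J. R. Banavar, Science **272**, 984 (1996); F. Colaiori, A. Flammini, A. Maritan and J. R. Banavar, Phys. Rev. E **55**, 1298 (1997).

[5] P. Balister *et al.*, Proc. Natl. Acad. Sci. USA **115**, 6548 (2018).

[6] F. Simini, A. Rinaldo and A. Maritan, arXiv:0905.0296.

[7] F. Corson, Phys. Rev. Lett. **104**, 048703 (2010).

[8] E. Katifori, G. J. Szöllősi and M. O. Magnasco, Phys. Rev. Lett. **104**, 048704 (2010).

[9] F. Kaiser, H. Ronellenfitsch and D. Witthaut, Nat. Commun. **11**, 5796 (2020).

[10] A. Brancolini and B. Wirth, arXiv:1511.08467.

[11] Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979); M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989).

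[12] J. M. Danskin, SIAM J. Appl. Math. **14**, 641 (1966).

[13] D. Landers and L. Rogge, J. Approx. Theory **33**, 268 (1981); J. Fischer, J. Approx. Theory **39**, 374 (1983).

[14] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995), Proposition 8.3.

[15] R. Tessera, *Speed of convergence in first passage percolation and geodesicity of the average distance*, arXiv:1410.1701, Section 1.

[16] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985); for continuous laws, R. Arratia, S. Garibaldi and A. W. Hales, Bernoulli **24**, 433 (2018).

[17] B. Dembin, D. Elboim and R. Peled, *Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation*, arXiv:2204.02332.
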